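\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\goes}[1]{\xrightarrow{#1}}

\begin{document}
\title{A short proof of geometric ergodicity for random billiards driven by thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle moves on a torus among convex thermostats held at arbitrary temperatures. At each collision its normal velocity is reversed and its tangential velocity is redrawn from a Gaussian law. For disks, Khanin and Yarmola proved that the collision chain has a unique stationary distribution, which is absolutely continuous and is approached exponentially fast. We give a short proof of their theorem. One inequality, expressing the dispersion of rays, controls high velocities, and a connectedness argument replaces the construction of sample paths. The proof covers all smooth thermostats of positive curvature, and the resulting bound is uniform at small velocities.
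\end{abstract}

\section{Introduction}

A mechanical system in contact with heat reservoirs at different temperatures usually has no explicit steady state. Even the existence of one needs proof, since mass may escape to very high or very low energies. The problem is more delicate when a reservoir randomizes only part of the velocity, so that the transition probabilities are singular.

Khanin and Yarmola \cite{KY} solved this problem for a periodic array of disks that redraw the tangential velocity of a colliding particle, a rule used earlier by Lin and Young \cite{LY}. They showed that the chain of collisions is geometrically ergodic. Building on their result, Yarmola \cite{Y} showed that the continuous-time process mixes, but not exponentially. Bernou \cite{B} treated the related Cercignani--Lampis walls, under an assumption that excludes the present rule: the normal velocity must be randomized too. We know of no proof of the theorem of \cite{KY} other than the original one.

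That proof verifies the two hypotheses of Harris' theorem. The potential condition is obtained from separate estimates for slow and for fast particles, with asymptotic expansions near the segments joining the centers of the disks. The minorization condition is obtained by constructing uniformly regular paths of a common length between any two states of a compact set.

We keep Harris' theorem and replace both verifications. For fast particles we use a single lower bound on the tangential velocity at the next collision, valid at every boundary point. Slow particles need no term in the potential. For the minorization we observe that a flight can be retraced, so a density created in two steps can be brought back to the starting state in two more. Connectedness of the phase space over each thermostat then does the work of steering positions and velocities. Circles play no special role, so we also obtain, for positive curvature, the extension to convex thermostats anticipated in \cite{KY}.

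Several ingredients come from \cite{KY}: the weight $e^{\epsilon v_\perp^2}$ and the Gaussian integral that contracts it, the scheme of acquiring a density in two steps and pushing it forward, the use of a grazing flight to detect nondegeneracy, and the use of a triangle to exclude period two. Deriving a minorization from a nonzero Jacobian is standard, see \cite[Chapter 7]{MT} and \cite{CA}. So is the passage from local to global controllability by connectedness, as in the Chow--Rashevskii theorem. The only result we use from the cited works is Harris' theorem.

Section \ref{sect:settings} defines the chain. Section \ref{sect:results} states the theorem and reduces it to two propositions, which are proved in Sections \ref{sect:potential} and \ref{sect:minorization}.

\section{Settings}\label{sect:settings}

Let $D_1,\dots,D_p\subset\mathbb T^2$ be sets whose lifts to the plane are pairwise disjoint compact convex bodies with smooth boundaries of positive curvature, for instance disks. They carry inverse temperatures $\beta_1,\dots,\beta_p>0$, with extreme values $\beta_{\min}$ and $\beta_{\max}$. The table $\Gamma$ is the complement of their interiors. Geometric arguments take place in the plane, where each lift of a $D_i$ is called a \emph{thermostat}. The horizon is bounded: no segment contained in $\Gamma$ is longer than some $\tau_{\max}$. (Remark \ref{rem:horizon} covers the slightly weaker convention that is also in use.) Let $\tau_{\min}>0$ be the least distance between two thermostats.

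The Markov chain $\Phi$ lives on $\Omega=\partial\Gamma\times[0,\infty)$. A state $x=(r,u)$ consists of a collision point and a normal speed, the latter denoted $v_\perp$ in \cite{KY}. If $r\in\partial D_i$, a tangential velocity $w$ is drawn with density $\sqrt{\beta/\pi}\,e^{-\beta w^2}$, where $\beta=\beta_i$. The particle leaves $r$ with normal and tangential components $(u,w)$ and flies straight until it next meets $\partial\Gamma$. It does so at a point $r'$, with normal speed $u'$ and tangential velocity $w'$, and the new state is $(r',u')$. Speed is conserved in flight, so
\begin{equation}\label{eq:energy}
u'^2=u^2+w^2-w'^2 .
\end{equation}
If $u>0$, and $\varphi,\varphi'$ are the angles that the flight makes with the normals at $r,r'$, then
\begin{equation}\label{eq:angles}
w=u\tan\varphi,\qquad u'=u\,\frac{\cos\varphi'}{\cos\varphi},\qquad |w'|\ge u|\sin\varphi'| .
\end{equation}

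We write $\cP$ for the transition kernel, $\cP^*$ and $\cP_*$ for its actions on functions and on measures, and $\E$ for the average over $w$. Let $m=dr\,du$ be Lebesgue measure on $\Omega$, and let $\Omega_+=\{u>0\}$.

We need the usual formula for the dispersion of rays (cf.\ \cite[Chapter 2]{CM}). Fix $r\in\partial\Gamma$. A thermostat $D\not\ni r$ is \emph{in range} if its distance from $r$ is at most $\tau_{\max}$. The number of these is bounded uniformly in $r$. Ignoring all other thermostats, the directions $\varphi$ of the rays from $r$ that meet $D$ form a closed arc $I_D$ of length less than $\pi$. Suppose such a ray enters $D$ at $r'$, after a distance $\tau$, and let $\kappa$ be the curvature at $r'$. As $\varphi$ runs over $I_D$, the suitably signed angle $\varphi'$ runs from $-\pi/2$ to $\pi/2$, and
\begin{equation}\label{eq:dispersion}
\Big|\frac{dr'}{d\varphi}\Big|=\frac{\tau}{\cos\varphi'},\qquad
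\frac{d\varphi'}{d\varphi}=1+\frac{\tau\kappa}{\cos\varphi'} .
\end{equation}
Indeed, the displacement of $r'$ across the ray is $\cos\varphi'\,|dr'|=\tau\,|d\varphi|$, and the normal at $r'$ turns by $\kappa\,|dr'|$ in the sense opposite to the ray. Hence there are constants $\lambda>1$ and $L$, independent of $r$ and $D$, such that
\begin{equation}\label{eq:bounds}
\frac{d\varphi'}{d\varphi}\ge\lambda,\qquad
\lambda-1\le\frac{d\sin\varphi'}{d\varphi}\le L .
\end{equation}

\section{Results}\label{sect:results}

Fix any $\epsilon\in(0,\beta_{\min})$ and put $V(r,u)=e^{\epsilon u^2}$.

\begin{theorem}\label{thm:main}
The chain $\Phi$ has exactly one invariant probability measure $\mu$. It is absolutely continuous with respect to $m$, and $\int V\,d\mu<\infty$. There are $C>0$ and $\tilde\gamma\in(0,1)$ such that
\begin{equation}\label{eq:main}
\sup_{A}|\cP^n(x,A)-\mu(A)|\le C\tilde\gamma^n(1+V(x))
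\end{equation}
for all $x\in\Omega$ and $n\ge0$, the supremum being over Borel sets $A\subset\Omega$.
\end{theorem}

For disks this gives \cite[Theorem 1]{KY}. The potential used there is larger: it has an additional singularity $1/u$ at $u=0$. Integrating \eqref{eq:main} in $x$ gives convergence of initial distributions and exponential mixing.

\begin{corollary}
For every probability measure $\nu$ on $\Omega$ and all Borel sets $A,B$,
\begin{align*}
|\cP^n_*\nu(A)-\mu(A)|&\le C\tilde\gamma^n\int(1+V)\,d\nu,\\
\Big|\int_B\cP^n(x,A)\,d\mu-\mu(A)\mu(B)\Big|&\le C\tilde\gamma^n\int(1+V)\,d\mu .
\end{align*}
\end{corollary}

\subsection{Reduction of Theorem \ref{thm:main} to two conditions}\label{subsect:reduction}

We use Harris' theorem in the form given by Hairer and Mattingly.

\begin{theorem}[{\cite[Theorems 1.2 and 3.2]{HM}}]\label{thm:harris}
Let $\cQ$ be a Markov kernel on a measurable space and $V$ a measurable function with values in $[0,\infty)$. Suppose that the following hold.
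\begin{description}
\item[Potential Condition.] $\cQ^*V\le\gamma V+K$ for some $\gamma\in(0,1)$ and $K\ge0$.
\item[Minorization Condition.] For some $S>2K/(1-\gamma)$, some $\eta>0$ and some probability measure $\nu$, we have $\cQ(x,\cdot)\ge\eta\nu$ whenever $V(x)\le S$.
\end{description}
Then $\cQ$ has a unique invariant probability measure $\mu$, and $\int V\,d\mu<\infty$. Moreover, there are $C>0$ and $\bar\gamma\in(0,1)$ such that $|\cQ^{*n}f-\mu(f)|\le C\bar\gamma^n(1+V)$ for all $n\ge0$ and all measurable $f$ with values in $[0,1]$.
\end{theorem}

Proposition \ref{prop:V} below gives $\cP^*V\le\gamma V+K$. By iteration, every power $\cP^N$ satisfies the Potential Condition with the constants $\gamma$ and $K/(1-\gamma)$. Fix $S>\max\{1,2K/(1-\gamma)^2\}$. Proposition \ref{prop:minor} gives an $N$ for which $\cQ=\cP^N$ satisfies the Minorization Condition on $\{V\le S\}$.

Let $\mu$ be the invariant probability measure of $\cQ$. Since $\cP_*\mu$ is also $\cQ$-invariant, it equals $\mu$. Every $\cP$-invariant measure is $\cQ$-invariant, so $\mu$ is unique for $\cP$ too. Applying Theorem \ref{thm:harris} to $f=\cP^j(\cdot,A)$, $0\le j<N$, gives \eqref{eq:main}. Absolute continuity is proved in Section \ref{subsect:ac}.

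\section{Potential $V$}\label{sect:potential}

\begin{proposition}\label{prop:V}
There are $\gamma\in(0,1)$ and $K>0$ such that $\cP^*V\le\gamma V+K$ on $\Omega$.
\end{proposition}

By \eqref{eq:energy}, in one step $u^2$ gains $w^2$ and loses $w'^2$. For a fast particle the loss is large unless the collision is nearly head-on, and in that case dispersion makes $w'$ more spread out than $w$. The following lemma makes this precise.

\begin{lemma}\label{lem:loss}
There are $b>1$ and $c>0$ with the following property. For each $(r,u)\in\Omega_+$ there is a number $a$, independent of $w$, such that
\[
|w'|\ge\min\{cu,\;b|w-a|\}\qquad\text{whenever }|w|\le cu .
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem:loss}}

For $D$ in range, let $\theta_D\in I_D$ be the direction with $\varphi'=0$. By \eqref{eq:bounds}, the arc $I_D$ contains $[\theta_D-1/L,\theta_D+1/L]$, and
\begin{equation}\label{eq:expand}
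\lambda|\varphi-\theta_D|\le|\varphi'|\le\pi/2\qquad\text{on }I_D .
\end{equation}
Fix $b\in(1,\lambda)$, and take $\delta\in(0,\frac1{3L})$ so small that
\[
\sin(\lambda|\varphi-\theta|)\ge b\,|\tan\varphi-\tan\theta|\qquad\text{for }|\varphi|,|\theta|\le2\delta .
\]
Put $c=\sin\delta$. Then $|w|\le cu$ implies $|\varphi|\le\delta$, and we consider only such flights. Call $D$ \emph{frontal} if $|\theta_D|\le2\delta$.

If the flight ends on a thermostat that is not frontal, then $|\varphi'|\ge\delta$ by \eqref{eq:expand}, so $|w'|\ge cu$ by \eqref{eq:angles}.

A frontal thermostat meets every ray with $|\varphi|\le\delta$. The distances along the ray to two frontal thermostats are continuous in $\varphi$ and never equal, so their order does not depend on $\varphi$. Thus at most one frontal thermostat $D$ can be hit by the flights considered. Put $a=u\tan\theta_D$, or $a=0$ if there is none. When $D$ is hit, \eqref{eq:angles} and \eqref{eq:expand} give
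\[
|w'|\ge u\sin(\lambda|\varphi-\theta_D|)\ge b\,|u\tan\varphi-u\tan\theta_D|=b|w-a|. \tag*{\qed}
\]

\subsection{Proof of Proposition \ref{prop:V}}

By \eqref{eq:energy}, $\cP^*V/V=\E\,e^{\epsilon(w^2-w'^2)}$. This is at most $\E\,e^{\epsilon w^2}=\sqrt{\beta/(\beta-\epsilon)}$, so $\cP^*V$ is bounded where $u$ is bounded. For $u>0$, Lemma \ref{lem:loss} gives
\[
\frac{\cP^*V}{V}\le \E\,e^{\epsilon w^2-\epsilon b^2(w-a)^2}
+e^{-\epsilon c^2u^2}\,\E\,e^{\epsilon w^2}
+\E\big[e^{\epsilon w^2}\mathbf 1_{|w|>cu}\big].
\]
The last two terms tend to $0$ as $u\to\infty$, uniformly in $r$. The first equals $\sqrt{\beta/\pi}\int e^{-H(w)}\,dw$, where $H(w)=(\beta-\epsilon)w^2+\epsilon b^2(w-a)^2$ is a nonnegative quadratic polynomial with leading coefficient $\beta+\epsilon(b^2-1)$. Whatever $a$ is, completing the square bounds this term by
\[
\big(1+\epsilon(b^2-1)/\beta_{\max}\big)^{-1/2}<1 .
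\]
Hence there is $\gamma<1$ with $\cP^*V\le\gamma V$ for all large $u$. \qed

\section{Minorization Condition}\label{sect:minorization}

Fix $u_{\max}>0$ and let $\cC=\partial\Gamma\times[0,u_{\max}]$.

\begin{proposition}\label{prop:minor}
There are $N\ge1$, $\eta>0$ and a nonempty open set $W\subset\Omega$ such that $\cP^N(x,\cdot)\ge\eta\,m|_W$ for all $x\in\cC$.
\end{proposition}

We need two definitions.

\begin{definition}
A \emph{chord} is a segment $[r,r']\subset\Gamma$ that meets $\partial\Gamma$ exactly at its two endpoints, and transversally there. Its \emph{gain} is $g(r,r')=\cos\varphi'/\cos\varphi$.
\end{definition}

A flight along a chord multiplies $u$ by the gain, and $g(r',r)=1/g(r,r')$. A chord remains a chord when its endpoints move slightly, and $g$ is smooth and positive. From a state in $\Omega_+$ all but finitely many flights are chords, since each thermostat in range has two tangent rays from $r$. The remaining flights are \emph{grazing}: they end tangentially. If $[r,q]$ is grazing, then $[r,r']$ is a chord for all $r'\ne q$ close to $q$ on the side facing $r$.

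\begin{definition}
For $U\subset\Omega$ and $y\in\Omega_+$, write $U\goes{n}y$ if there are $\eta>0$ and an open neighborhood $W$ of $y$ such that $\cP^n(z,\cdot)\ge\eta\,m|_W$ for all $z\in U$. For a point $x$, write $x\goes{n}y$ if $U\goes{n}y$ for some open neighborhood $U$ of $x$.
\end{definition}

Two neighborhoods of $y$ intersect in a neighborhood of $y$, which has positive measure. Therefore the relation $U\goes{n}y$ passes to finite unions of sets $U$, and
\begin{equation}\label{eq:compose}
U\goes{n}y\ \text{ and }\ y\goes{l}z\qquad\text{imply}\qquad U\goes{n+l}z .
\end{equation}
The proposition follows from four lemmas. Fix a state $x_*\in\partial D_1\times(0,\infty)$.

\begin{lemma}\label{lem:push}
If $x\goes{n}(r,u)$ and $[r,r']$ is a chord, then $x\goes{n+1}(r',g(r,r')u)$.
\end{lemma}

\begin{lemma}\label{lem:loop}
$x\goes{4}x$ for every $x\in\Omega_+$.
\end{lemma}

\begin{lemma}\label{lem:connect}
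If $F\subset\Omega_+$ is compact, then $F\goes{n}x_*$ for all large $n$.
\end{lemma}

\begin{lemma}\label{lem:slow}
There are a compact set $F\subset\Omega_+$, an integer $k$ and $\alpha>0$ such that $\max_{0\le j\le k}\cP^j(x,F)\ge\alpha$ for all $x\in\cC$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:minor}]
Take $F,k,\alpha$ from Lemma \ref{lem:slow}. By Lemma \ref{lem:connect} there is $N>k$ such that $F\goes{N-j}x_*$ for $0\le j\le k$. These finitely many relations hold with a common $\eta$ and $W$. For $x\in\cC$ choose $j\le k$ with $\cP^j(x,F)\ge\alpha$. Then $\cP^N(x,\cdot)\ge\alpha\eta\,m|_W$.
\end{proof}

\subsection{Pushing density forward: proof of Lemma \ref{lem:push}}

By \eqref{eq:angles} and \eqref{eq:dispersion}, the collision point $r'$ that follows $(r,u)\in\Omega_+$ has the density
\[
\rho(r,u,r')=\sqrt{\beta/\pi}\;e^{-\beta u^2\tan^2\varphi}\,\frac{u\cos\varphi'}{\tau\cos^2\varphi}
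\]
on the set of $r'$ such that $[r,r']$ is a chord. There $\rho$ is positive and jointly continuous. The substitution $u'=gu$, with $g=g(r,r')$, shows that $\cP_*$ maps a measure with density $f$ to the measure with density
\begin{equation}\label{eq:transfer}
(r',u')\longmapsto\int f(r,u'/g)\,\rho(r,u'/g,r')\,\frac{dr}{g},
\end{equation}
the integral being over the chords that end at $r'$.

Take $f=\eta\mathbf 1_W$, with $\eta$ and $W$ given by the hypothesis. As a function of $(r,r',u')$, the integrand is continuous and positive near the triple specified in the lemma. So \eqref{eq:transfer} is bounded below by a positive constant near $(r',gu)$. \qed

\subsection{Acquiring density: proof of Lemma \ref{lem:loop}}

Let $x=(r,u)$. There is a grazing flight $[r,q]$. Otherwise all flights from $r$ would be chords, and the thermostat hit would be locally constant in $\varphi\in(-\pi/2,\pi/2)$. It would then be constant, although every $I_D$ is shorter than $\pi$.

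Choose any chord $[q,r'']$. For $r'$ in a short open arc ending at $q$, on the side facing $r$, both $[r,r']$ and $[r',r'']$ are chords. On this arc the function
\[
h(r')=g(r,r')\,g(r',r'')
\]
is positive. It tends to $0$ as $r'\to q$, because its first factor tends to $0$ and its second to $g(q,r'')$. So we can fix $r'$ with $h'(r')\ne0$.

The normal speed after two flights is $u''=g(r,r')g(r',r'')u$, and $\partial u''/\partial r'\neq0$ at the chosen point. Hence
\[
(r,u,r',r'')\longmapsto(r,u,r'',u'')
\]
maps a neighborhood of that point diffeomorphically onto a product neighborhood $U\times W$ of $(x,y)$, where $y=(r'',h(r')u)$. For each initial state in $U$, these pairs of flights contribute to $\cP^2$ the density
\[
\rho(r,u,r')\;\rho(r',g(r,r')u,r'')\;|\partial u''/\partial r'|^{-1}
\]
on $W$. This is a positive continuous function on $U\times W$, so $x\goes{2}y$.

Now retrace the path: apply Lemma \ref{lem:push} to $[r'',r']$ and then to $[r',r]$. The gains cancel, and $x\goes{4}x$. \qed

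\subsection{Connectedness: proof of Lemma \ref{lem:connect}}

By Lemma \ref{lem:loop}, each point of $\Omega_+$ has an open neighborhood any two points $y,z$ of which satisfy $y\goes{4}z$. The cylinder $\Omega_i=\partial D_i\times(0,\infty)$ is connected, so any two of its points are linked by a finite chain of overlapping neighborhoods of this kind. By \eqref{eq:compose},
\begin{equation}\label{eq:cylinder}
\text{for all }y,z\in\Omega_i\text{ there is an even }n\text{ with }y\goes{n}z .
\end{equation}

Form a graph on $\{1,\dots,p\}$, loops allowed, by joining $i$ and $j$ when a chord joins a lift of $D_i$ to a lift of $D_j$. We claim that it is connected and has a closed walk of length $3$ through the vertex $1$.

Take a line that is dense in the torus, is tangent to a lift $D$ of $D_1$ at a point $q$, and is tangent to no other thermostat. Two thermostats have four common tangents, so these requirements exclude only countably many slopes. The line crosses lifts of all the $D_i$. The gaps between consecutive crossed thermostats are chords, except for the gap $[r_-,r_+]$ containing $q$, which becomes a chord when moved slightly away from $D$. So the graph is connected. Moreover $[r_-,q]$ and $[r_+,q]$ are grazing, so each of $r_-$ and $r_+$ is joined to $D$ by a chord. This gives the closed walk.

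Follow walks in the graph, using Lemma \ref{lem:push} along the edges and \eqref{eq:cylinder} at the vertices. By connectedness, each $x\in\Omega_+$ has an open neighborhood $U_x$ with $U_x\goes{n}x_*$ for some $n$. The closed walk gives $x_*\goes{l}x_*$ for some odd $l$, and we also have $x_*\goes{4}x_*$. Every large integer is a sum of copies of $4$ and $l$. By \eqref{eq:compose}, $U_x\goes{n}x_*$ therefore holds for all large $n$. Finitely many of the $U_x$ cover $F$. \qed

\subsection{Slow particles: proof of Lemma \ref{lem:slow}}

Fix $k$ with $k\tau_{\min}>\tau_{\max}$, start the chain in $\cC$, and let $u_0,u_1,\dots$ be its normal speeds. Consider the event that each of the first $k$ draws satisfies $1\le|w|\le2$ and that none of them, after the first, is opposite in sign to the incoming tangential velocity that it replaces. This event has probability at least $\alpha_0^k$, where $\alpha_0>0$ is the least mass that any of the $p$ Gaussian laws gives to $[1,2]$. On it, $u_j^2\le u_{\max}^2+4k$ for $j\le k$, by \eqref{eq:energy}.

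We claim that on this event $\max_{j\le k}u_j$ is at least a constant $u_{\min}>0$ depending only on the table. If not, there is a sequence of such trajectories with $\max_{j\le k}u_j\to0$. Each is a polygonal line in $\Gamma$ with $k$ edges, of lengths in $[\tau_{\min},\tau_{\max}]$. The speeds are at least $1$ and the tangential direction is never reversed, so the line turns by at most $2\arcsin u_j$ at its $j$-th vertex. After lattice translations, a subsequence converges to a straight segment in $\Gamma$ of length at least $k\tau_{\min}>\tau_{\max}$. This is impossible.

The lemma thus holds with $F=\partial\Gamma\times[u_{\min},(u_{\max}^2+4k)^{1/2}]$ and $\alpha=\alpha_0^k/(k+1)$. \qed

\subsection{Proof of absolute continuity}\label{subsect:ac}

Take any probability measure $\nu\ll m$. By \eqref{eq:transfer}, $\cP_*^n\nu\ll m$ for all $n$. If $m(A)=0$, then \eqref{eq:main} and dominated convergence give $\mu(A)=\lim_n\cP^n_*\nu(A)=0$. This completes the proof of Theorem \ref{thm:main}. \qed

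\begin{remark}\label{rem:horizon}
Bounded horizon is sometimes taken to mean only that the flights between consecutive contacts with $\partial\Gamma$ are bounded. This also admits tables containing an infinite line that touches thermostats without entering any. A particle started at such a contact with $u=0$ keeps $u=0$ forever, so no finite potential can give Theorem \ref{thm:main} on all of $\Omega$. The theorem still holds on the invariant set $\Omega_+$, where the potential of \cite{KY} is finite, with $V$ replaced by $V_1=V+u^{-1/3}$.

Indeed, only Lemma \ref{lem:slow} used the stronger convention. The sets $\{V_1\le S\}$ are compact in $\Omega_+$, so Lemma \ref{lem:connect} supplies the minorization directly. For the Potential Condition, let $Z$ be the set of endpoints of the arcs $I_D$, which has bounded cardinality, and let $C$ denote various constants. By \eqref{eq:bounds},
\[
\cos^2\varphi'\ge1-|\sin\varphi'|\ge(\lambda-1)\operatorname{dist}(\varphi,Z).
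\]
The density of $\varphi$ is $\sqrt{\beta/\pi}\,u^{-1}(u^2+w^2)e^{-\beta w^2}\le CM$, where $M=u+1/u$. So $1/\cos\varphi'$ exceeds $t$ with probability at most $\min\{1,CM/t^2\}$, whence $\E(1/\cos\varphi')\le CM^{1/2}$. Since $u'\ge|w|\cos\varphi'$, H\"older's inequality gives
\[
\E\,(u')^{-1/3}\le\big(\E|w|^{-1/2}\big)^{2/3}\big(\E(1/\cos\varphi')\big)^{1/3}\le CM^{1/6}.
\]
This is $o(V_1)$ both as $u\to0$ and as $u\to\infty$. Adding Proposition \ref{prop:V} gives the Potential Condition for $V_1$, and Sections \ref{subsect:reduction} and \ref{subsect:ac} apply on $\Omega_+$.
\end{remark}

\end{document}
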